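\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\xl}{\underline{x}}
\newcommand{\xh}{\bar{x}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmax}{arg\,max}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Labels and Lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A certifier who makes agents earn their labels can also leave those labels partly to chance. I characterize optimal certification, random or not, in a signaling model in which information is valuable. Generically, every classification with a middle grade is strictly beaten by a noisy scheme. In the textbook specification, no deterministic scheme other than lower censorship is ever optimal. When senders are paid their expected quality and information is valuable enough, every optimum randomizes only over types who exert no effort. Lower censorship is then optimal if the receiver's value has a nonnegative third derivative. If that derivative is negative, the unique optimum either reveals nothing or runs a lottery in which the worst types are exposed or else upgraded to labels that high types pay for.
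\end{abstract}

\section{Introduction}\label{sec:intro}

Grading scales have middles. A transcript has its Bs and Cs. A bond can be rated BBB. A hotel can have three stars. Each of these labels lumps together agents who differ, and there is a good reason to lump: agents burn resources to reach a better label, and nobody fights over a distinction that is never drawn. But a certifier has a second way to cool the competition. It can make the label that follows from a given effort uncertain.

\citet{Whitmeyer2026} studies the first instrument. In a \citet{Spence1973} model, his designer weighs a receiver's value of information against a sender's signaling cost and chooses a deterministic classification. He shows that pooling the lowest types improves on exact certification. He also states sufficient conditions for the best classification to be a lower censorship (one pool at the bottom, exact labels above) or to have finitely many categories. A larger question lies behind these results. What is the efficient way to certify when both instruments are available?

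The difficulty is that the two sides of the trade-off depend on different objects. The receiver cares about the distribution of her posterior mean. The signaling cost depends on the reward each type expects, and this reward must rise with type. With linear rewards and a quadratic receiver, the second object determines the receiver's value, and ironing solves the problem. With general preferences it does not. I prove three main results.

The first characterizes the optimal schemes for all smooth primitives (Theorem~\ref{thm:duality}). Each type's reward carries a shadow weight. A scheme is optimal exactly when these weights iron the signaling cost and the scheme solves the unconstrained persuasion problem that they define. The main work is to show that weights of bounded variation exist. The theorem yields an exact test of whether a given classification is optimal, and a closed-form answer to whether any certification is worth its cost.

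The second result is that middle grades fail this test (Theorem~\ref{thm:middle}). A category with types both below and above it must satisfy one more equation than its two cutoffs can be chosen to solve. Fix any analytic type distribution and cost function outside an explicit degenerate class. Then, for generic receiver preferences, no classification with such a category is optimal, and in particular no finite scale with three or more grades is. With uniform quality and cost equal to effort divided by quality, genericity is not needed: whatever the preferences, lower censorship is the only deterministic candidate.

The third result describes what the designer does instead, when senders are paid their expected quality and information is valuable enough. Every optimum has a free track and a paid track, and only the free track can be random (Theorem~\ref{thm:tracks}). If the curvature of the receiver's value rises with quality, lower censorship is optimal among all schemes (Theorem~\ref{thm:censor}). If it falls, I construct the unique optimum (Theorem~\ref{thm:upgrade}). Unless that optimum reveals nothing, the very worst types are not pooled with each other. Each is either identified exactly or upgraded to a paid label, and the worse the type, the higher the upgrade. Noise can account for the entire gain from certification (Proposition~\ref{prop:all}).

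Several ingredients come from earlier work. Optimal monotone partitions have been studied in many settings;\footnote{See \citet{Rayo2013}, \citet{Mensch2021}, \citet{OnuchicRay2023}, and \citet{KLZ2024}.} random ratings can be handled by majorization when the objective depends on them only through each type's expected wage;\footnote{See \citet{SaeediShourideh2020}, \citet{KMS2021}, and \citet{Xiao2024}. \citet{Xiao2024} shows that noise can raise productive investment, and describes companion work in which effort-maximizing ratings partially pool low types with higher ones. Here the objective also includes the receiver's value of information, which expected wages do not determine.} type-by-type payoffs in persuasion, including the worst type's payoff, can be priced by welfare weights;\footnote{See \citet{DovalSmolin2024} and, for money burning, \citet{LiuYu2024}. My dual combines the ironing multipliers of \citet{Myerson1981} with the prices of \citet{DworczakMartini2019} and \citet{DworczakKolotilin2024}.} and, for fixed weights, optimal pools lie along line segments and can pair low states with high ones.\footnote{Lemma~\ref{lem:tight} adapts the geometry of \citet{RayoSegal2010}; see also \citet{KramkovXu2022}. Negative assortative pooling, sometimes mixed with revelation, appears in \citet{GoldsteinLeitner2018} and \citet{KCW2025}.} Here the weights are determined jointly with the labels by the sender's incentive constraints. This interaction eliminates middle grades and produces the two tracks.

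\smallskip

\noindent\textbf{Roadmap.} \S\ref{sec:model} sets up the problem, and \S\ref{sec:prices} characterizes its solutions. \S\ref{sec:middle} asks which classifications can be optimal, and \S\ref{sec:tracks} solves for the optimum. All proofs are in Appendix~\ref{app}.

\section{The Certification Environment}\label{sec:model}

The primitives are those of \citet{Whitmeyer2026}. A sender privately knows his \textit{type} \(Q\sim U[0,1]\). Type \(q\) has \textit{quality} \(x(q)\in X\coloneqq[\xl,\xh]=x([0,1])\), and mean quality is \(\mu\). An action \(e\ge0\) costs type \(q\) the amount \(es(q)\), where \(s\coloneqq S\circ x\). If the receiver's posterior mean of quality is \(m\), she obtains \(r(m)\), and the sender obtains \(b(m)\) less his cost. I maintain the following throughout.

\begin{assumption}\label{ass:main}
The function \(x\) is \(C^2\) with \(x'>0\). The functions \(b\), \(r\), and \(S\) are \(C^2\) near \(X\), and \(b'>0\), \(S>0\), \(S'<0\).
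\end{assumption}

A designer commits to a \textit{technology}, which maps the sender's action and a costless message into a lottery over labels. The receiver sees only the label. The designer selects a technology and an equilibrium to maximize the receiver's expected value less the expected cost of the action.

I use brackets for divided differences. Thus, \(r[v,y]=(r(y)-r(v))/(y-v)\) and \(r[v,m,y]=(r[m,y]-r[v,m])/(y-v)\), extended continuously to repeated arguments. The latter is a weighted average of \(r''/2\) between its arguments. Functions of bounded variation on \([0,1]\) are taken right-continuous, and left-continuous at \(1\).

\subsection{Preliminaries}

A \textit{scheme} is a joint distribution of \(Q\) and a label \(m\in X\) such that
\[
\E[x(Q)\mid m]=m\qquad\text{and}\qquad B(q)\coloneqq\E[b(m)\mid Q=q]\ \text{ is nondecreasing.}
\]
Whitmeyer's \textit{mimicry pressure} is \(L(q)\coloneqq\int_q^1s(t)dt/s(q)\). It is \(C^2\), with \(L(0)>0=L(1)\). His cost formula carries over to random technologies.

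\begin{lemma}\label{lem:reduce}
Every equilibrium of every technology induces a scheme, at an expected cost of at least \(\int_{(0,1]}L\,dB\). Every scheme is induced by some equilibrium at exactly this cost, with type \(q\) taking the action \(e^*(q)=\int_{(0,q]}dB/s\).
\end{lemma}

The designer therefore chooses a scheme to maximize
\begin{equation}\label{eq:W}
W\coloneqq\E r(m)-\int_{(0,1]}L\,dB=\E r(m)+L(0)B(0)+\int_0^1L'(q)B(q)dq.
\end{equation}
\textit{Optimal} always means optimal among all schemes.\footnote{Messages matter only for exact attainment. Mix any scheme with exact certification, putting weight \(\varepsilon\) on the latter. Welfare changes by \(O(\varepsilon)\), and \(e^*\) becomes strictly increasing, so the action can serve as the message. Every strict improvement below is thus available to a technology that sees only actions.} Define the \textit{raw weight} \(\lambda_0\colon X\to\mathbb R\) by \(\lambda_0(x(q))\coloneqq L'(q)\). In \eqref{eq:W}, each type's reward receives its raw weight, and the lowest type's reward receives an additional atom \(L(0)\).

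A \textit{classification} is a deterministic scheme, \(m=M(Q)\). Its \textit{categories} are the maximal open intervals on which \(M\) is constant. Each category is labeled by its mean quality, and \(M=x\) a.e.\ elsewhere. A category \((a,c)\) is a \textit{middle} category if \(0<a<c<1\). \textit{Lower censorship} at \(c\) has the single category \((0,c)\), and \textit{full pooling} is the case \(c=1\).

\section{The Price of a Reputation}\label{sec:prices}

Let \(u(y,\ell)\coloneqq r(y)+\ell b(y)\). Its tangent plane at \(z=(m,\ell)\) is
\[
\Psi_z(y,\lambda)\coloneqq r(m)+\lambda b(m)+\bigl(r'(m)+\ell b'(m)\bigr)(y-m).
\]
Given a weight \(\lambda\colon[0,1]\to\mathbb R\), write \(w(q)\coloneqq(x(q),\lambda(q))\) and \(\Lambda(q)\coloneqq\int_0^q\lambda\). For a probability measure \(\nu\) on types, let \(z_\nu=(m_\nu,\ell_\nu)\coloneqq\int w\,d\nu\). A \textit{price system} is a pair \((\lambda,p)\) of bounded Borel functions on \([0,1]\) such that
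\begin{gather}
\Lambda\le L\quad\text{and}\quad\Lambda(1)=0,\tag{D1}\label{D1}\\
\int p\,d\nu\ge u(z_\nu)\quad\text{for every }\nu.\tag{D2}\label{D2}
\end{gather}
Condition \eqref{D1} says that the weights never overstate the cost of a distinction. Condition \eqref{D2} says that no label is worth more than the price of the types it contains. Call \(\nu\) \textit{tight} if \eqref{D2} holds with equality.

\begin{theorem}\label{thm:duality}
Every scheme and every price system satisfy \(W\le\int_0^1p\). Equality holds if and only if \(\Lambda=L\) on the support of \(dB\) and almost every label's posterior is tight. Equality is attained by some scheme and some price system of bounded variation.
\end{theorem}

Call a price system \textit{optimal} if it attains equality with some scheme. Any optimal price system then identifies all of the optimal schemes.\footnote{The first two statements of the theorem remain true if a null set of types is discarded before \eqref{D2} is imposed.} Tightness is restrictive because \(u\) is a saddle at every point.

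\begin{lemma}\label{lem:tight}
Suppose \eqref{D2} holds and \(\nu\) is tight, with \(z_\nu=z=(m,\ell)\).
\begin{enumerate}[label=(\roman*),noitemsep]
\item \(p(q)\ge\Psi_z(w(q))\) for all \(q\), with equality \(\nu\)-a.e.
\item Unless \(\nu\) is a point mass, \(\lambda\) is \(\nu\)-a.e.\ an affine function of quality, with slope at most \(-(r''(m)+\ell b''(m))/(2b'(m))\).
\item Let \(\nu'\) also be tight, with \(z_{\nu'}=z'=(m',\ell')\) and \(m'<m\). If \(q<q'\) satisfy \(p(q)=\Psi_z(w(q))\) and \(p(q')=\Psi_{z'}(w(q'))\), then
\[
\frac{\lambda(q')-\lambda(q)}{x(q')-x(q)}\le-\frac{(r+\ell b)[m',m,m]}{b[m',m]}.
\]
\end{enumerate}
\end{lemma}

\citet{FrankelKartik2026} ask whether signaling is worth its waste, and compare full separation with full pooling. The theorem allows full pooling to be compared with every scheme at once. Define
\[
T(q)\coloneqq\int_q^1(x(t)-\mu)dt\qquad\text{and}\qquad\rho(y)\coloneqq\frac{r(y)-r(\mu)-r'(\mu)(y-\mu)}{(y-\mu)(b(y)-b(\mu))}.
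\]

\begin{corollary}\label{cor:worth}
Some scheme strictly improves on full pooling if and only if
\[
\sup_{y\in X\setminus\{\mu\}}\rho(y)>\inf_{0<q<1}\frac{L(q)}{T(q)}.
\]
\end{corollary}

The supremum and the infimum are taken separately. With noise, the designer can place the hurdle where it is cheapest and deliver the information where it is most useful.

\section{No Middle Grades}\label{sec:middle}

A classification leaves no freedom in the choice of prices. For a category \(I=(a,c)\), let \(z_I\coloneqq(m_I,\ell_I)\), where \(m_I\) is its mean quality and
\[
\ell_I\coloneqq\frac{L(c)-L(a)}{c-a}\ \text{ if }a>0,\qquad\ell_I\coloneqq\frac{L(c)}{c}\ \text{ if }a=0.
\]

\begin{proposition}\label{prop:test}
A classification other than full pooling is optimal if and only if both of the following hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For each category \(I\), there is an affine function \(\lambda_I\) with \(\lambda_I(m_I)=\ell_I\) and \(\lambda_I(x(t))=L'(t)\) at every endpoint \(t\in(0,1)\) of \(I\).
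\item Set \(\lambda=\lambda_I\circ x\) and \(p=\Psi_{z_I}\circ w\) on each category \(I\), and set \(\lambda=L'\) and \(p=u\circ w\) elsewhere. This pair satisfies \eqref{D1} and, after discarding a null set of types, \eqref{D2}.
\end{enumerate}
\end{proposition}

For a category at the bottom or the top, (i) asks for a line through two points. For a middle category, it asks for a line through three.

\begin{theorem}\label{thm:middle}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If \(\lambda_0\) is strictly convex or strictly concave, then no classification with a middle category is optimal, whatever \(r\) and \(b\) are. If \(\lambda_0\) is strictly convex, then every optimal classification is a lower censorship.
\item Suppose \(x\) and \(S\) are real-analytic and \(\lambda_0\) is not affine. Fix any \(r\) and \(b\). For Lebesgue-almost every polynomial \(\varphi\) of degree at most five, no classification with a middle category is optimal when the receiver's value is \(r+\varphi\).
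\end{enumerate}
\end{theorem}

For intuition, take a middle category. A little noise can move expected reward from its center to its two edges, leaving unchanged both the average reward and its covariance with quality. To first order, the receiver is unaffected. The designer preserves monotonicity by blurring the two boundaries, and for the same reason the move can be run in reverse. One of the two directions saves signaling costs, unless the raw weights at the edges exactly balance those in between.

The theorem applies directly to the standard example. Let quality be uniform on \(X\subset(0,\infty)\) and let \(S(y)=y^{-\sigma}\), with \(\sigma>0\). Then \(\lambda_0'(y)=-\sigma\xh^{1-\sigma}y^{\sigma-2}\). Middle grades are thus never optimal if \(\sigma\ne2\). If \(\sigma<2\), which includes the textbook case \(\sigma=1\), lower censorship is the only deterministic candidate. In a competitive labor market, where the sender collects the receiver's value, that candidate fails too.

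\begin{corollary}\label{cor:market}
Suppose \(r=b\), \(b''>0\), and \(\log b'\) is concave. Then no lower censorship at \(c<1\) is optimal. If \(\lambda_0\) is also strictly convex, no informative classification is optimal.
\end{corollary}

This covers the labor market of \citet{FrankelKartik2026}, in which \(r(m)=b(m)=m^\gamma\) with \(\gamma>1\), whenever quality is uniform and \(\sigma<2\). Since \(L/T\to1/(\xh-\mu)\) as \(q\to1\), Corollary~\ref{cor:worth} rules out full pooling there if \(b'(\mu)>2b[\xl,\mu]\). That inequality holds for large \(\gamma\), and every optimum is then random.

\section{Two Tracks}\label{sec:tracks}

In this section the sender is paid his expected quality: \(b(m)=m\). Let \(\kappa\coloneqq\frac12\min_Xr''\). The next condition says that information is valuable enough.

\begin{assumption}\label{ass:value}
\(\lambda_0'>-\kappa\) on \(X\).
\end{assumption}

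Any \(r\) with \(r''>0\) satisfies it once scaled up. In the textbook case, it reads \(r''>2/\xl\).

\begin{theorem}\label{thm:tracks}
Under Assumption~\ref{ass:value}, there is a cutoff \(c\in(0,1]\) such that every optimal scheme has the following form. Types below \(c\) exert no effort and have the same expected label. Almost every type \(q>c\) exerts positive effort and receives a deterministic label \(M(q)\le x(q)\), where \(M\) is strictly increasing.
\end{theorem}

A type who pays knows which label he will get and shares it with no other paying type. His label can still understate his quality, because the free track may hand it out too.

Whether it should do so depends on the third derivative of \(r\). The atom in \eqref{eq:W} makes the designer want to transfer reputation to the bottom. Pooling qualities \(v<y\) under a label \(m\) does this, at a loss in receiver value of \((y-v)r[v,m,y]\) per unit transferred. When \(r''\) rises, the transfer is cheapest at low labels. When \(r''\) falls, it is cheapest at high labels.

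\subsection{Lower censorship}

Let \(m_c\) be the mean quality on \((0,c)\). Let \(c^*\) be the smallest solution in \((0,1]\) of
\begin{equation}\label{eq:cutoff}
\frac{L(c)/c-L'(c)}{x(c)-m_c}=r[m_c,m_c,x(c)],
\end{equation}
and set \(c^*=1\) if there is none.

\begin{theorem}\label{thm:censor}
Suppose \(r''\) is nondecreasing. If Assumption~\ref{ass:value} holds or \(\lambda_0\) is convex, then lower censorship at \(c^*\) is optimal.
\end{theorem}

In the textbook case \(\lambda_0\) is convex, so the conclusion holds however large or small the receiver's stakes are.\footnote{\citet[Proposition 4.2]{Whitmeyer2026} obtains lower censorship, among classifications, when \(L''\ge0\). That hypothesis cannot be met under Assumption~\ref{ass:main}, because \(L'=-1-Ls'/s\) exceeds \(L'(1)=-1\) on \([0,1)\).}

\subsection{Upgrades}

Now index types by quality, with distribution \(F\) and density \(f\). An \textit{upgrade lottery} is specified by three objects: thresholds \(\xl<y_L<\beta<y_H<\xh\); a continuous, strictly increasing \(M\) on \([y_H,\xh]\) with \(M(y_H)=\beta\) and \(M(y)\le y\); and a continuous, nonincreasing map \(\xi\) from \([y_H,\xh]\) onto \([\xl,y_L]\). It is a scheme that assigns labels as follows.
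\begin{enumerate}[noitemsep]
\item Quality \(y>y_H\) receives \(M(y)\).
\item Every quality in \([y_L,y_H]\) receives \(\beta\).
\item Almost every quality \(v=\xi(y)<y_L\) receives \(M(y)\) with probability \(\frac{\beta-v}{M(y)-v}\), and receives \(v\) otherwise.
\end{enumerate}
Everyone below \(y_H\) expects the label \(\beta\), which I call the \textit{floor}. Write \(g(v,m)\coloneqq r[v,m]\), with subscripts for partial derivatives.

\begin{theorem}\label{thm:upgrade}
Suppose Assumption~\ref{ass:value} holds and \(r\) is \(C^3\) with \(r'''<0\). The optimal scheme is unique. If the inequality in Corollary~\ref{cor:worth} fails, it is full pooling. Otherwise it is an upgrade lottery, and there is a function \(\eta\) such that
\begin{gather}
M(y)=\argmax_{m\in[\beta,y]}\bigl\{(y-\xi(y))\,g(\xi(y),m)-(\eta(y)-\lambda_0(y))\,m\bigr\},\label{eq:M}\\
\xi'=-\frac{(y-M)f(y)}{(\beta-\xi)f(\xi)},\qquad\eta'=-g_1(\xi,M)\,\xi',\qquad\xi(\xh)=\xl.\label{eq:ode}
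\end{gather}
\end{theorem}

Here \(\eta(y)\) is the shadow weight of the low type matched with \(y\). The proof constructs the best scheme for each floor from \eqref{eq:M}--\eqref{eq:ode}, which leaves only the number \(\beta\) to be chosen. The default label \(\beta\) goes to mediocre types alone. The worst types are kept from imitating their betters by a chance at a better label.

The restriction to classifications can forfeit the whole gain from certification.

\begin{proposition}\label{prop:all}
Suppose \(r''>0>r'''\), and let the receiver's value be \(\theta r\). There is a nonempty open interval of values \(\theta>0\) for which some scheme strictly improves on full pooling but no classification does.
\end{proposition}

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:reduce}}

\begin{proof}
Fix an equilibrium and replace each label by its posterior mean. Let \(B(q)\) and \(e(q)\) be type \(q\)'s expected reward and expected action. Types \(q<t\) can imitate each other, so
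\begin{equation}\label{eq:ic}
(e(t)-e(q))s(t)\le B(t)-B(q)\le(e(t)-e(q))s(q).
\end{equation}
Since \(s(t)<s(q)\), both \(e\) and \(B\) are nondecreasing. Summing the second inequality over fine partitions gives \(e\ge e^*\) a.e. By Fubini's theorem, \(\int e^*s=\int_{(0,1]}L\,dB\).

Conversely, fix a scheme. Choose conditional label distributions \(\pi_q\) with \(\int b\,d\pi_q=B(q)\) for every \(q\), using one-sided weak limits on the exceptional null set. Let the technology draw from \(\pi_t\) after message \(t\) and action \(e^*(t)\), and from \(\pi_0\) after anything else. The pair \((B,e^*)\) satisfies \eqref{eq:ic} because \(s\) is decreasing. Any other deviation is no better than imitating type \(0\).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tight}}

The argument uses only \eqref{D2}, so it also applies to a finite set of types.

\begin{proof}
(i) Apply \eqref{D2} to \((1-\varepsilon)\nu+\varepsilon\delta_q\) and differentiate at \(\varepsilon=0\). This gives the inequality. Both of its sides have \(\nu\)-integral \(u(z)\).

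(ii) Take a bounded \(\phi\) with \(\int\phi\,d\nu=0\), and set \(d\coloneqq\int\phi w\,d\nu\). By (i), condition \eqref{D2} at \((1+\varepsilon\phi)\nu\) reads \(\Psi_z(z+\varepsilon d)\ge u(z+\varepsilon d)\). Hence,
\[
(r''(m)+\ell b''(m))d_1^2+2b'(m)d_1d_2\le0.
\]
The vectors \(d\) form a linear subspace, which is proper because this quadratic form is indefinite. So \(w\) lies \(\nu\)-a.e.\ on a line. If \(\nu\) is not a point mass, some \(d\) has \(d_1\ne0\), and the inequality bounds the slope \(d_2/d_1\).

(iii) Let \(h\coloneqq r'(m)+\ell b'(m)\) and \(h'\coloneqq r'(m')+\ell'b'(m')\). By (i), \(\Psi_z-\Psi_{z'}\) is nonnegative at \(w(q)\) and nonpositive at \(w(q')\). Thus,
\[
(h-h')(x(q')-x(q))+(b(m)-b(m'))(\lambda(q')-\lambda(q))\le0.
\]
Integrating \(p\ge\Psi_{z'}\circ w\) against \(\nu\) gives \(u(z)\ge\Psi_{z'}(z)\), that is, \(h'\le(r+\ell b)[m',m]\). Therefore, \(h-h'\ge(m-m')(r+\ell b)[m',m,m]\). Substituting proves the claim.
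\end{proof}

\subsection{Proof of Theorem~\ref{thm:duality}}

\begin{proof}
Let \(\nu\) be the random posterior. By \eqref{D1}, integration by parts, and \eqref{D2},
\[
W\le\E r(m)-\int\Lambda\,dB=\E[r(m)+\lambda(Q)b(m)]=\E u(z_\nu)\le\E\int p\,d\nu=\int_0^1p.
\]
This proves the inequality and the conditions for equality. For attainment, I solve finite problems and bound their prices uniformly. Below, \(n\) is large and even, and \(C\) denotes constants that do not depend on \(n\).

\medskip\noindent\textit{Step 1: the finite problem.} Split \([0,1]\) into equal cells \(J_1,\dots,J_n\), with mean qualities \(x_i\). Consider schemes that treat all types in a cell alike, and let \(B_i\) be cell \(i\)'s expected reward. The problem is to maximize
\[
\E r(m)-\sum_{i<n}L(i/n)(B_{i+1}-B_i)\qquad\text{subject to }B_1\le\dots\le B_n.
\]
The vectors \((\E r(m),B_1,\dots,B_n)\) generated by signals about the cell form a compact convex set. By Carath\'eodory's theorem, some solution has finitely many labels. Its value \(V_n\) lies in \([\min r,\max r]\).

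Revealing the cell satisfies the constraints strictly, so they have Lagrange multipliers \(\gamma_i\ge0\). Put \(\Lambda_i\coloneqq L(i/n)-\gamma_i\) for \(0<i<n\), \(\Lambda_0=\Lambda_n\coloneqq0\), and \(\lambda_i\coloneqq n(\Lambda_i-\Lambda_{i-1})\). The solution maximizes the Lagrangian \(\E r(m)+\frac1n\sum_i\lambda_iB_i=\E u(z_\nu)\) over all signals, with value \(V_n\). By \citet{KG2011}, this value is the concave envelope of \(\nu\mapsto u(z_\nu)\) at the uniform prior. A supporting hyperplane there gives prices \(p_i\) that satisfy \eqref{D2}, average to \(V_n\), and make each of the solution's posteriors tight.

\medskip\noindent\textit{Step 2: weights cannot rise quickly.} Let \(N\coloneqq\max_i|\lambda_i|\). I claim that
\begin{equation}\label{eq:oneside}
\lambda_{i+1}-\lambda_i\le K/n,\qquad\text{where }K\coloneqq C(1+N).
\end{equation}
If \(B_i<B_{i+1}\), then \(\Lambda_i=L(i/n)\), while \(\Lambda_{i\pm1}\le L((i\pm1)/n)\). So \(\lambda_{i+1}-\lambda_i\le\max|L''|/n\). If \(B_i=B_{i+1}\), then either both cells receive one and the same label, or some label of cell \(i\) exceeds some label of cell \(i+1\). Part (ii) or (iii) of Lemma~\ref{lem:tight} then gives \eqref{eq:oneside}.

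\medskip\noindent\textit{Step 3: weights are bounded on average.} Write \(\|\lambda\|\coloneqq\frac1n\sum_i|\lambda_i|\). Consider the binary signal that says ``high'' in cell \(i\) with probability \(\frac12\pm\frac14+\varepsilon\sgn\lambda_i\), taking the plus sign when \(i>n/2\). For a small fixed \(\varepsilon\), the reward after ``high'' exceeds the reward after ``low'' by some \(D\ge1/C\). Since \(\sum_i\lambda_i=0\), evaluating the Lagrangian at this signal gives
\[
V_n\ge\min r+D\bigl(\varepsilon\|\lambda\|-\Lambda_{n/2}/2\bigr).
\]
As \(\Lambda_{n/2}\le L(1/2)\), we obtain \(\|\lambda\|\le C\). The prices average to \(V_n\) and satisfy \(p_i\ge u(x_i,\lambda_i)\), so \(\|p\|\le C\) too.

\medskip\noindent\textit{Step 4: weights are bounded.} Let \(A\coloneqq-\min_i\lambda_i\ge0\), attained at \(i\). Note that \(\lambda_n=-n\Lambda_{n-1}\ge-\max|L'|\). Suppose \(A>2\max|L'|\). By \eqref{eq:oneside}, \(\lambda_j\le-A/2\) whenever \(0\le j-i\le nA/(2K)\). This run of indices must end before \(n\), so \(\|\lambda\|\ge A^2/(4K)\). In all cases, then, \(A\le C\sqrt{1+N}\).

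Next I bound \(\lambda_1\). Every label has \(m\ge x_1\) and \(\ell\ge-A\). Averaging the equality in Lemma~\ref{lem:tight}(i) over the labels of cell \(1\) gives
\[
p_1\le\lambda_1B_1+C(1+A).
\]
Let \(\nu\) put mass \(\varepsilon\) on cell \(1\) and spread the rest uniformly over the top \(\lceil\varepsilon n\rceil\) cells. We have \(B_1\le\E b(m)\le b(\xh)-(\xh-\mu)\min b'\). Hence, \(b(m_\nu)\ge B_1+\varepsilon\) for a small fixed \(\varepsilon\). By \eqref{D2} and Step 3, \(p_1\ge\lambda_1b(m_\nu)-C\). The two bounds on \(p_1\) give \(\lambda_1\le C(1+A)\).

Finally, let \(A'\coloneqq\max_i\lambda_i\). If \(A'>2\lambda_1\), the argument for \(A\), run leftward from the maximizer, gives \(\|\lambda\|\ge A'^2/(4K)\). Altogether \(N\le C\sqrt{1+N}\), so \(N\le C\).

\medskip\noindent\textit{Step 5: the limit.} By \eqref{eq:oneside} and Step 4, the weights have uniformly bounded variation. So do the prices, because \(p_i\) is the maximum of \(\Psi_z(x_i,\lambda_i)\) over the labels in use, and these planes have uniformly bounded coefficients. View both as step functions. By Helly's theorem, a subsequence converges pointwise to a pair \((\lambda,p)\) of bounded variation. Dominated convergence gives \eqref{D1}, \eqref{D2}, and \(\int p=\lim V_n\). Passing to the one-sided continuous versions preserves \eqref{D2}, as one sees by shifting \(\nu\) slightly and taking limits.

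Along a further subsequence, the finite solutions converge weakly, and their reward functions \(B^n\) converge a.e.\ to a nondecreasing \(B\). For continuous \(\phi\), the identities \(\E[(x(Q)-m)\phi(m)]=0\) and \(\E[\phi(Q)b(m)]=\int\phi B^n\) pass to the limit. So the limit is a scheme with reward function \(B\). Monotonicity gives \(\limsup B^n(0)\le B(0)\). By \eqref{eq:W}, the limit scheme has \(W\ge\lim V_n=\int p\).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:worth}}

\begin{proof}
By Theorem~\ref{thm:duality}, full pooling is optimal if and only if some price system makes the prior tight. By Lemma~\ref{lem:tight} and \(\Lambda(1)=0\), such a system has \(\lambda=-k(x-\mu)\) and \(p=\Psi_{(\mu,0)}\circ w\) a.e., for some \(k\). For this pair, \eqref{D1} says \(kT\le L\). Condition \eqref{D2} says that \(u\le\Psi_{(\mu,0)}\) on the segment \(w([0,1])\), that is, \(\rho\le k\). A suitable \(k\) exists exactly when \(\sup\rho\le\inf L/T\).
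\end{proof}

\subsection{Proof of Proposition~\ref{prop:test}}

\begin{proof}
Suppose (i) and (ii) hold. Over each category, \(\lambda-L'\) integrates to zero, except over a bottom category, where it integrates to \(L(0)\). Since \(\Lambda(1)=0\), there is a bottom category. Hence, \(\Lambda=L\) at every \(q>0\) outside the categories. Every posterior is tight by construction, so Theorem~\ref{thm:duality} applies.

Conversely, let the classification be optimal, and take an optimal price system of bounded variation. Every \(q\in(0,1)\) outside the categories is in the support of \(dB\), so \(\Lambda(q)=L(q)\) there. Thus, \(\lambda=L'\) a.e.\ outside the categories, and \(\lambda\) averages to \(\ell_I\) on each category \(I\). By Lemma~\ref{lem:tight}(ii), it is affine in quality on \(I\). Set \(z(q)\coloneqq z_I\) on \(I\) and \(z(q)\coloneqq w(q)\) elsewhere. By Lemma~\ref{lem:tight}(i), for \(q\) and \(q'\) outside a null set,
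\begin{equation}\label{eq:own}
p(q)=\Psi_{z(q)}(w(q))\ge\Psi_{z(q')}(w(q)).
\end{equation}

It remains to find the limits of \(\lambda\) at an endpoint \(t\in(0,1)\) of a category. Since \(\Lambda\le L\) with equality at \(t\), we have \(\lambda(t-)\ge L'(t)\ge\lambda(t+)\). Add \eqref{eq:own} to its counterpart with \(q\) and \(q'\) exchanged, and let \(q\uparrow t\) and \(q'\downarrow t\). This gives
\[
(B(t+)-B(t-))(\lambda(t+)-\lambda(t-))\ge0.
\]
The mean quality of a category lies strictly between its extreme qualities, so \(B\) jumps at \(t\). Hence, \(\lambda(t-)=\lambda(t+)=L'(t)\). This proves (i) and (ii).
\end{proof}

The same limit in \eqref{eq:own} yields an indifference condition that I use below:
\begin{equation}\label{eq:indiff}
\Psi_{z(t-)}(x(t),L'(t))=\Psi_{z(t+)}(x(t),L'(t)).
\end{equation}
Here \(z(t\pm)=z_I\) if a category \(I\) adjoins \(t\) on that side. Otherwise, any categories approaching \(t\) from that side shrink to a point, and \(z(t\pm)=(x(t),L'(t))\).

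\subsection{Proof of Theorem~\ref{thm:middle}}

\begin{proof}
(i) Let \(I\) be a middle category of an optimal classification. By Proposition~\ref{prop:test}, \((\lambda_I-\lambda_0)\circ x\) vanishes at both ends of \(I\) and has mean zero on \(I\). This is impossible if \(\lambda_0\) is strictly convex or strictly concave.

Now let \(\lambda_0\) be strictly convex, and suppose \(I=(a,1)\) is a category with \(a>0\). Then \(\lambda_I-\lambda_0\) is strictly concave, vanishes at \(x(a)\), and has mean zero over the types in \(I\). It is therefore negative near \(\xh\). For \(q\) near \(1\), this gives \(\Lambda(q)=-\int_q^1\lambda>-\int_q^1L'=L(q)\), contradicting \eqref{D1}. Only a bottom category remains.

(ii) For \(0<a<c<1\), define the analytic function
\[
\Delta(a,c)\coloneqq\int_a^c\Bigl(\lambda_0(x(q))-\lambda_0(x(a))-\lambda_0[x(a),x(c)]\,(x(q)-x(a))\Bigr)dq.
\]
It does not depend on the receiver's value. By Proposition~\ref{prop:test}(i), it vanishes at every middle category of an optimal classification. Moreover,
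\[
\partial_c\Delta(a,c)=-\Bigl(\partial_c\lambda_0[x(a),x(c)]\Bigr)\int_a^c(x(q)-x(a))dq.
\]
If \(\Delta(a,\cdot)\) vanished identically, \(\lambda_0\) would be affine on an interval, and hence everywhere. So \(\Delta(a,\cdot)\) has countably many zeros for each \(a\). By symmetry, so does \(\Delta(\cdot,c)\) for each \(c\).

Take a middle category \((a,c)\) of an optimal classification. Let \((a^-,a)\) and \((c,c^+)\) be the adjoining categories, setting \(a^-=a\) or \(c^+=c\) when there is none. Then \(\Delta(a,c)=0\), and
\[
a^-\in\{0,a\}\ \text{ or }\ \Delta(a^-,a)=0;\qquad c^+\in\{c,1\}\ \text{ or }\ \Delta(c,c^+)=0.
\]
In each of the nine resulting cases, the possible configurations \((a^-,a,c,c^+)\) form the zero set of an analytic map on an open subset of a Euclidean space. Such a set is a countable union of analytic submanifolds \citep[see][\S2]{BierstoneMilman1988}. Only countably many configurations share a value of \(a\), so each submanifold has dimension at most one.

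Fix one such submanifold \(\mathcal C\). With receiver value \(r+\varphi\), condition \eqref{eq:indiff} at \(t=a\) and \(t=c\) gives two equations. They are \(C^1\) in the configuration and affine in \(\varphi\in\mathbb R^6\). They involve the values and derivatives of \(\varphi\) at three labels \(m^-<m<m^+\). The value \(\varphi(m^-)\) appears only in the first equation, and \(\varphi(m^+)\) only in the second. By Hermite interpolation, the system has rank two in \(\varphi\). Its solutions therefore form a \(C^1\) submanifold of \(\mathcal C\times\mathbb R^6\) of dimension at most five, whose projection to \(\mathbb R^6\) is null. A countable union of these null sets contains every \(\varphi\) for which some optimal classification has a middle category.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:market}}

\begin{proof}
An optimal classification has a bottom category, so suppose lower censorship at \(c\in(0,1)\) is optimal. Let its category have \(z_I=(m,\ell)\) and \(\lambda_I(y)=\ell-k(y-m)\), and note that \(\ell>0\). At point masses, \eqref{D2} requires \(u(y,\lambda_I(y))\le\Psi_{z_I}(y,\lambda_I(y))\). For \(y\in(m,x(c)]\), this reads
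\[
(1+\ell)\chi(y)\le k,\qquad\text{where }\chi(y)\coloneqq\frac1{y-m}-\frac{b'(m)}{b(y)-b(m)}.
\]
By \eqref{eq:indiff}, equality holds at \(y=x(c)\). But \(\chi'(y)\) has the sign of \(b'(m)b'(y)-b[m,y]^2\). Jensen's inequality and concavity of \(\log b'\) give
\[
\log b[m,y]>\frac1{y-m}\int_m^y\log b'\ge\frac{\log b'(m)+\log b'(y)}2.
\]
So \(\chi\) is strictly decreasing, a contradiction. The last claim follows from Theorem~\ref{thm:middle}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tracks}}

\begin{proof}
With \(b(m)=m\), both slope bounds in Lemma~\ref{lem:tight} are at most \(-\kappa\). Return to the finite problems in the proof of Theorem~\ref{thm:duality}, and set \(\gamma_i=L(i/n)-\Lambda_i\ge0\) for \(0\le i\le n\). I claim that this sequence is convex. If \(B_i<B_{i+1}\), then \(\gamma_i=0\), so the second difference at \(i\) is nonnegative. If \(B_i=B_{i+1}\), the argument of Step 2 gives \(\lambda_{i+1}-\lambda_i\le-\kappa(x_{i+1}-x_i)\). Assumption~\ref{ass:value} then yields
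\[
n(\gamma_{i+1}-2\gamma_i+\gamma_{i-1})=n\int_{J_i}\bigl(L'(q+\tfrac1n)-L'(q)\bigr)dq-(\lambda_{i+1}-\lambda_i)\ge0.
\]
In the limit, \(L-\Lambda\) is convex and nonnegative. It is positive at \(0\) and zero at \(1\). It is therefore positive on some \([0,c)\) and zero on \([c,1]\). In particular, \(\lambda=L'\) on \((c,1)\), so between any two types there the slope of \(\lambda\) in quality exceeds \(-\kappa\).

Take any optimal scheme. By Theorem~\ref{thm:duality}, \(B\) is constant on \([0,c)\), where consequently \(e^*=0\). By parts (i) and (iii) of Lemma~\ref{lem:tight}, there is a set of type--label pairs of full probability on which \(c<q<q'\) implies \(m\le m'\). Almost every type above \(c\) thus has a single label \(M(q)\), and \(M\) is nondecreasing. By part (ii), almost every posterior is carried by a set that contains at most one type above \(c\). That type is the largest in the set, so \(M\le x\) a.e.\ above \(c\). For the same reason \(M\) is constant on no interval above \(c\), and so \(e^*>0\) there.
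\end{proof}

\subsection{Proof of Theorem~\ref{thm:censor}}

\begin{proof}
The left side of \eqref{eq:cutoff} diverges to \(+\infty\) as \(c\downarrow0\), so \(c^*\) is well defined. Write \(c=c^*\), \(m=m_c\), \(\ell=L(c)/c\), and \(z=(m,\ell)\), and let \(k\) be the left side of \eqref{eq:cutoff}. Then \(k\ge r[m,m,x(c)]\ge\kappa\), and the first inequality is an equality if \(c<1\).

Let \(l(y)\coloneqq\ell-k(y-m)\) and \(d\coloneqq\lambda_0-l\). Then \(d(x(c))=0\) and \(\int_0^cd(x(q))dq=-L(0)<0\). Under the first hypothesis \(d\) is increasing, and under the second it is convex. Either way, \(d\) is nondecreasing above \(x(c)\). Below \(x(c)\), it is nonpositive except possibly on an initial interval. Let \(\bar d\coloneqq d\cdot\mathbf 1_{\{y>x(c)\}}\), and use the weight \(\lambda\coloneqq l+\bar d\), written as a function of quality. For \(q\le c\),
\[
L(q)-\Lambda(q)=L(0)+\int_0^qd(x(t))dt=-\int_q^cd(x(t))dt.
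\]
The sign pattern of \(d\) makes this nonnegative. Above \(c\), \(\Lambda=L\). So \eqref{D1} holds.

Define the affine function \(\psi(y)\coloneqq\Psi_z(y,l(y))\), and let
\[
G(y)\coloneqq u(y,l(y))-\psi(y)=(y-m)^2\bigl(r[m,m,y]-k\bigr),\qquad\bar G\coloneqq G\cdot\mathbf 1_{\{y>x(c)\}}.
\]
Since \(r''\) is nondecreasing, \(G\le0\) below \(x(c)\). If \(c<1\), then \(G(x(c))=0\), and above \(x(c)\) we have \(G\ge0\) and \(G''=r''-2k\ge0\). So \(\bar G\) is convex and \(\bar G\ge G\). Set \(p(y)\coloneqq\psi(y)+\bar G(y)+y\bar d(y)\). Take any distribution \(\nu\) of quality, with mean \(\hat m\). Jensen's inequality and the monotonicity of \(\bar d\) give
\[
\int p\,d\nu\ge\psi(\hat m)+G(\hat m)+\hat m\int\bar d\,d\nu=u(z_\nu).
\]
This is \eqref{D2}. The posteriors of lower censorship at \(c\) are tight, so Theorem~\ref{thm:duality} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upgrade}}

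\begin{proof}
Since \(g(v,m)=\int_0^1r'(v+t(m-v))dt\), we have \(g_1,g_2\ge\kappa\) and \(g_{12},g_{22}<0\). Differentiating \((m-v)g=r(m)-r(v)\) gives
\begin{equation}\label{eq:gid}
r'(m)=g+(m-v)g_2\qquad\text{and}\qquad g_2-g_1=(m-v)g_{12}.
\end{equation}
Fix \(\beta\in(\xl,\mu)\). I construct an upgrade lottery with floor \(\beta\), and show that it uniquely maximizes \(J\coloneqq\E[r(m)+\lambda_0(x(Q))m]\) among schemes with \(B\ge\beta\).

\medskip\noindent\textit{Step 1: solving the equations.} The maximand in \eqref{eq:M} is strictly concave when \(\xi<y\). So the maximizer is continuous in \((\xi,\eta,y)\) for \(\xi\le\beta\le y\), and locally Lipschitz where \(\xi<\beta\). Given \(\eta(\xh)=\eta_0\), solve \eqref{eq:ode} downward from \(\xh\) for as long as \(\xi<\beta\le y\). Along the solution, \(|\eta'|\le C|\xi'|\) and
\begin{equation}\label{eq:balance}
\int_{\xl}^{\xi(y)}(\beta-t)dF(t)=\int_y^{\xh}(t-M(t))dF(t).
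\end{equation}
Let \(E\) be the open set of \(\eta_0\) for which the solution reaches \(y=\beta\) with \(\xi(\beta)<\beta\). Very negative \(\eta_0\) belong to \(E\), since then \(M(y)=y\) and \(\xi=\xl\) throughout. Very large \(\eta_0\) do not: then \(M=\beta\) throughout, and \eqref{eq:balance} at \(y=\beta\) would contradict \(\beta<\mu\).

Take points of \(E\) increasing to \(\sup E\). Their solutions are equicontinuous, by \eqref{eq:balance} and the bound on \(\eta'\). Let \((\xi,\eta,M)\) be a uniform limit on \([\beta,\xh]\). It satisfies \eqref{eq:M} and \eqref{eq:balance}. It solves \eqref{eq:ode} where \(\xi<\beta\), and \(\eta\) is constant where \(\xi\) is. Since \(\sup E\notin E\), we have \(\xi(\beta)=\beta\).

I claim that \(\eta(\beta)>\lambda_0(\beta)\). Let \(y_1\coloneqq\max\{y:\xi(y)=\beta\}\). By \eqref{eq:balance}, there are points \(y\downarrow y_1\) with \(M(y)<y\). At these points, \eqref{eq:M} implies
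\begin{equation}\label{eq:donate}
\eta(y)-\lambda_0(y)\ge(y-\xi)g_2(\xi,M).
\end{equation}
If \(y_1>\beta\), the limit gives \(\eta(\beta)=\eta(y_1)\ge\lambda_0(y_1)+\kappa(y_1-\beta)>\lambda_0(\beta)\). If \(y_1=\beta\), then \eqref{eq:balance} gives \(\int_{\xi(y)}^\beta(\beta-t)dF\le\int_\beta^y(t-\beta)dF\), so \(\beta-\xi(y)=O(y-\beta)\). With \(k_0\coloneqq r''(\beta)/2\), it follows that \(\eta(y)=\eta(\beta)+k_0(\beta-\xi(y))+o(y-\beta)\). Then \eqref{eq:donate} becomes
\[
\eta(\beta)-\lambda_0(\beta)\ge(k_0+\lambda_0'(\beta))(y-\beta)+o(y-\beta),
\]
whose right side is eventually positive. This proves the claim. Consequently, \(M=\beta\) near \(y=\beta\), and \(\xi(y)<\beta\) for all \(y>\beta\).

\medskip\noindent\textit{Step 2: the solution is an upgrade lottery.} Where \(\beta<M<y\), \eqref{eq:donate} holds with equality. Differentiating it and using \eqref{eq:ode} and \eqref{eq:gid},
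\[
-(y-\xi)g_{22}M'=g_2+\lambda_0'(y)+(y-M)g_{12}\xi'>0.
\]
Also, \(M\) is locally Lipschitz on \((\beta,\xh]\), with \(M'=1\) a.e.\ where \(M(y)=y\). So \(M\) is strictly increasing wherever it exceeds \(\beta\). At \(y=\beta\), \eqref{eq:balance} says \(\int_\beta^{\xh}(M-\beta)dF=\mu-\beta>0\). Hence, for some \(y_H\in(\beta,\xh)\), \(M\) equals \(\beta\) up to \(y_H\) and is strictly increasing afterward. Put \(y_L\coloneqq\xi(y_H)\in(\xl,\beta)\). By continuity, \eqref{eq:donate} holds with equality at \(y_H\).

Call \(v\in(\xl,y_L)\) \textit{regular} if it is not the image of a zero of \(\xi'\). By Sard's theorem, almost every \(v\) is regular. A regular \(v\) has one preimage \(y\), at which \(M(y)<y\). Write \(m^+(v)\coloneqq M(y)\).

The resulting assignment is Bayes-plausible. Labels below \(y_L\) are exact. Subtracting \eqref{eq:balance} at \(y_H\) from \eqref{eq:balance} at \(\beta\) shows that \([y_L,y_H]\) has mean \(\beta\). For the remaining labels and any bounded Borel \(\phi\), the substitution \(v=\xi(y)\) gives
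\[
\int_{\xl}^{y_L}\frac{\beta-v}{m^+(v)-v}\,(m^+(v)-v)\,\phi(m^+(v))dF(v)=\int_{y_H}^{\xh}(y-M(y))\,\phi(M(y))dF(y).
\]
The expected label is \(\beta\) up to \(y_H\) and \(M\) afterward, so it is nondecreasing.

\medskip\noindent\textit{Step 3: multipliers.} Define \(\lambda\) on \([\xl,y_L]\) by \(\lambda(\xi(y))\coloneqq\eta(y)\). Let \(\lambda\coloneqq\lambda_0\) on \([y_H,\xh]\), and interpolate affinely in between. Then \(\lambda\) is Lipschitz. Its slope is \(-g_1(v,m^+(v))\) at regular \(v\), and \(-g_2(y_L,\beta)\) on \((y_L,y_H)\). These slopes are at most \(-\kappa\), so \(\lambda>\lambda_0\) below \(y_H\).

Let \(Y\) be the inverse of \(M\) restricted to \([y_H,\xh]\), extended by \(Y=y_H\) below \(\beta\) and \(Y=\xh\) above \(M(\xh)\). Fix \(m\in X\). On \([\xl,y_L]\), the function \(v\mapsto\lambda(v)+g(v,m)\) has derivative \(g_1(v,m)-g_1(v,m^+(v))\) a.e. This has the sign of \(m^+(v)-m\). So the function increases strictly up to \(\xi(Y(m))\) and decreases strictly afterward. Call its maximum \(H(m)\). By the envelope theorem, \(H'(m)=g_2(\xi(Y(m)),m)\). Define
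\[
h(m)\coloneqq\begin{cases}r'(m)+\lambda(m),&m\le y_L,\\ H(m),&y_L<m<\beta,\\ \max\{H(m),\,r'(m)+\lambda_0(m)\},&m\ge\beta.\end{cases}
\]

Take \(y\ge y_H\) and \(m=M(y)\). By \eqref{eq:gid}, \(H(m)-r'(m)=\eta-(m-\xi)g_2\). If \(m<y\), this equals \(\lambda_0(y)+(y-m)g_2\), which exceeds \(\lambda_0(m)\), so \(h=H\) near \(m\). If \(m=y\), it is at most \(\lambda_0(y)\) by \eqref{eq:M}, so \(h(m)=r'(m)+\lambda_0(m)\). In both cases, wherever \(h\) is differentiable,
\begin{equation}\label{eq:env}
h(m)-r'(m)=\lambda_0(Y(m))+h'(m)(Y(m)-m)\qquad\text{for }m\in[\beta,M(\xh)].
\end{equation}
The case \(y=y_H\) shows that \(h\) is continuous at \(\beta\). It is also continuous at \(y_L\), and hence Lipschitz. Moreover, \(h'\ge\kappa\) a.e. Indeed, \(H'\ge\kappa\) and \(r''+\lambda_0'>\kappa\), while below \(y_L\) we have \(h'(m)\ge r''(m)-g_1(m,m)=r''(m)/2\).

\medskip\noindent\textit{Step 4: verification.} Let \(\Theta(y,m)\coloneqq r(m)+\lambda(y)m+h(m)(y-m)\). I show that, for almost every quality, the maximizers of \(\Theta(y,\cdot)\) on \(X\) are exactly the labels that the upgrade lottery assigns to it.

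First take \(v\le y_L\). Then
\[
\Theta(v,m)-\Theta(v,v)=(m-v)\bigl(\lambda(v)+g(v,m)-h(m)\bigr).
\]
If \(m<y_L\), the function \(t\mapsto\lambda(t)+g(t,m)\) is strictly increasing on \([\xl,y_L]\) and equals \(h(m)\) at \(t=m\). So the difference is negative unless \(m=v\). If \(m\ge y_L\), then \(h(m)\ge H(m)\), so the difference is nonpositive. For regular \(v\), it vanishes there only at \(m^+(v)\). For \(v=y_L\), it vanishes at \(m=\beta\).

Next take \(y\ge y_H\). On this range \(\Theta\) has strictly increasing differences, because \(\lambda_0'(y)+h'(m)>0\). By \eqref{eq:env}, \(\partial_m\Theta(Y(m),m)=0\) a.e.\ on \([\beta,M(\xh)]\). So \(\partial_m\Theta(y,m)\) has the sign of \(y-Y(m)\), and \(M(y)\) is the unique maximizer on that interval. By increasing differences, it now suffices to show that \(y_H\) strictly prefers \(\beta\) to lower labels, and that \(\xh\) strictly prefers \(M(\xh)\) to higher ones. Let
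\[
\Gamma_y(m)\coloneqq r(m)+\lambda_0(y)m+\bigl(\eta(y)+g(\xi(y),m)\bigr)(y-m).
\]
Up to a constant, this is the maximand in \eqref{eq:M}. It is strictly concave on \(X\), and \(\Gamma_y(M(y))=\Theta(y,M(y))\). For \(m<\beta\), we have \(h(m)\le H(m)\). Since \(\Gamma_{y_H}'(\beta)=0\),
\[
\Theta(y_H,m)\le\Gamma_{y_H}(m)<\Gamma_{y_H}(\beta).
\]
For \(m>M(\xh)\), there are two cases. If \(h(m)=H(m)\), then \(\Theta(\xh,m)=\Gamma_{\xh}(m)\). Otherwise,
\[
\Theta(\xh,m)=\Gamma_{\xh}(\xh)-(\xh-m)^2\bigl(r[m,m,\xh]+\lambda_0[m,\xh]\bigr)\le\Gamma_{\xh}(\xh).
\]
In both cases, \(\Theta(\xh,m)<\Gamma_{\xh}(M(\xh))\).

Finally, \(\Theta(\cdot,m)\) is affine on \([y_L,y_H]\). The label \(\beta\) is a maximizer at \(y_L\) and the unique maximizer at \(y_H\). So it is the unique maximizer on \((y_L,y_H]\).

Now take any scheme with \(B\ge\beta\). Bayes plausibility gives \(\E[h(m)(x(Q)-m)]=0\), so
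\[
J=\E\,\Theta(x(Q),m)-\int(\lambda-\lambda_0)B\,dF\le\int\max_m\Theta(y,m)dF(y)-\beta\int(\lambda-\lambda_0)dF.
\]
Equality holds if and only if the label maximizes \(\Theta\) a.s.\ and \(B=\beta\) a.e.\ below \(y_H\). The upgrade lottery is the only scheme with both properties.

\medskip\noindent\textit{Step 5: the floor.} Take an optimal scheme, and let \(\beta\coloneqq B(0)\le\mu\). By Theorem~\ref{thm:tracks}, a positive mass of types expects the label \(\beta\). Bayes plausibility gives the label \(\xl\) probability zero, so \(\beta>\xl\). If \(\beta=\mu\), then \(B\) is constant, and \(\Var(m)=\Cov(B(Q),x(Q))=0\). The scheme is then full pooling. If \(\beta<\mu\), then \(W=L(0)\beta+J\), and Step 4 shows that the scheme is the upgrade lottery with floor \(\beta\).

In each case, the floor determines the scheme and is its only label of positive probability. A mixture of two optimal schemes with different floors would be optimal and have two such labels. So the optimum is unique. Corollary~\ref{cor:worth} determines which case occurs.
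\end{proof}

\subsection{Proof of Proposition~\ref{prop:all}}

\begin{proof}
Here \(\rho(y)=r[\mu,\mu,y]\), which is positive and strictly decreasing. The ratio \(L/T\) diverges at \(0\) and has a positive limit at \(1\), so \(k\coloneqq\inf L/T>0\). By Corollary~\ref{cor:worth}, full pooling is suboptimal whenever \(\theta>\theta^*\coloneqq k/\rho(\xl)\).

A classification \(M\) has \(\Var(M)=\Cov(M,x)=\int T\,dM\). Its gain over full pooling is therefore
\[
\theta\,\E\bigl[\rho(M)(M-\mu)^2\bigr]-\int L\,dM\le\bigl(\theta\rho(M(0))-k\bigr)\Var(M)-\int(L-kT)dM.
\]
Choose \(q_0\in(0,1)\) and \(\varepsilon>0\) with \(L-kT\ge\varepsilon\) on \([0,q_0]\), and fix \(y_0\in(\xl,m_{q_0})\). If \(M(0)\ge y_0\), the gain is nonpositive for all \(\theta\le k/\rho(y_0)\), a number that exceeds \(\theta^*\). Suppose instead that \(M(0)<y_0\). Every classification has \(M(q_0)\ge m_{q_0}\). So for \(\theta>\theta^*\), the gain is at most
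\[
(\theta-\theta^*)\rho(\xl)\Var(x(Q))-\varepsilon(m_{q_0}-y_0),
\]
which is negative for \(\theta\) near \(\theta^*\). Neither bound depends on \(M\).
\end{proof}

\end{document}
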